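# A short proof of the exactness of retrospective samplers for Dirichlet process hierarchical models

Claude

*Autonomous unpublished manuscript*

## SUMMARY

Papaspiliopoulos & Roberts (2008) showed that the posterior distribution of a Dirichlet process hierarchical model can be explored by Markov chain Monte Carlo without truncating the process. They gave a Metropolis–Hastings update of the allocation variables for arbitrary likelihoods, and a direct update for bounded ones. We derive both results from one formula for the outcome of an accept–reject trial. The proof needs no slice variables, no bounding sequences and no evaluation of the intractable normalising constant, and it also gives convergence in total variation. The same formula yields a direct update for unbounded likelihoods, a case whose treatment those authors deferred.

*Some keywords:* Conditional method; Detailed balance; Poisson process; Rejection sampling; Stick-breaking prior.

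## 1. Introduction

A Dirichlet process hierarchical model for data $Y=(Y_1,\ldots,Y_n)$ is specified by a density $f(y\mid z,\lambda)$, a base distribution $H_\Theta$ and a constant $\alpha>0$:

$$
\begin{aligned}
Y_i\mid (K,V,Z)&\sim f(\cdot\mid Z_{K_i},\lambda) &&(i=1,\ldots,n),\\
\mathrm{pr}(K_i=j\mid V,Z)&=p_j=V_j\prod_{l<j}(1-V_l),\\
V_j\sim \mathrm{Be}(1,\alpha),&\qquad Z_j\sim H_\Theta &&(j=1,2,\ldots).
\end{aligned}\tag{1}
$$

All the $V_j$ and $Z_j$ are independent, and so are the $K_i$ and the $Y_i$ given the variables on which they are conditioned in (1). The measure $P=\sum_jp_j\delta_{Z_j}$ is a Dirichlet process (Ferguson, 1973; Sethuraman, 1994). Unless stated otherwise, $(\alpha,\Theta,\lambda)$ is fixed.

Marginal samplers remove $P$ by integration; Neal (2000) reviews them. Conditional samplers retain it, and alternate between updating $(V,Z)$ and updating the allocations $K$. The early ones truncated $P$ (Ishwaran & Zarepour, 2000; Ishwaran & James, 2001). The obstacle to an exact version is that the full conditional distribution of $K_i$ has normalising constant

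$$c_i=\sum_{j=1}^\infty p_jf(Y_i\mid Z_j,\lambda),$$

which depends on every component.

Papaspiliopoulos & Roberts (2008) overcame this obstacle. Their main result is presented as a proposition and two algorithms, and has three parts. First, the full conditional distributions have an explicit product form. Secondly, for any likelihood, a certain Metropolis–Hastings update of $K_i$ preserves the posterior and uses finitely many components. Thirdly, for a bounded likelihood, $K_i$ can be drawn exactly from its full conditional in finite time.

The other standard route to an exact conditional sampler is the slice method of Walker (2007), developed by Papaspiliopoulos (2008) and Kalli et al. (2011). Its justification is the simplest earlier one known to us. For recent work on it see Franzolini & Gaffi (2026) and Mena et al. (2026).

We prove all three parts, as Proposition 1 and Theorem 1. The idea is that a label can be drawn from $(p_j)$ in finite time, after which one accept–reject decision accounts for the likelihood. Each sampler corresponds to a choice of proposal and threshold in that decision. Theorem 2 uses a further choice to dispense with boundedness. The tools are classical, and §4 gives their sources and compares the argument with earlier ones.

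## 2. Retrospective simulation of a label

Let $R_0=1$ and $R_j=\prod_{l\le j}(1-V_l)$, so that $p_j=R_{j-1}-R_j$. The sequence $R_j$ decreases and $E(R_j)=\{\alpha/(1+\alpha)\}^j$, so $R_j\to0$ almost surely. This remains true if finitely many $V_j$ are given other values in $(0,1)$. For $0<u\le1$ define

$$J(u)=\min\{j:R_j<u\}.$$

Then $J(u)$ is finite and is found from $V_1,\ldots,V_{J(u)}$. It equals $j$ exactly when $R_j<u\le R_{j-1}$. Hence, for an independent uniform variable $U$ on $(0,1)$,

$$\mathrm{pr}\{J(U)=j\mid V\}=p_j,\qquad \mathrm{pr}\{J(R_NU)=j\mid V\}=p_j/R_N\quad(j>N).\tag{2}$$

This is the method of Doss (1994) and Papaspiliopoulos & Roberts (2008, §2).

Suppose that a procedure reads finitely many members of a sequence of independent pairs $(V_j,Z_j)$. We may generate all the pairs in advance, or generate and store each pair when it is first read. Run on the same random numbers, the two versions give the same output, and unread pairs can be generated afterwards. We therefore analyse every algorithm as if the whole sequence were available, and check that only finitely many pairs are read.

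## 3. The conditional method for posterior simulation

### 3.1. Full conditional distributions

Write $\omega=(V,Z)$ and let $\Pi$ be its prior distribution. We assume that the marginal density of $Y$ is positive and finite at the observed data, as it is for almost all data. For an allocation $k=(k_1,\ldots,k_n)$, let $m_j$ be the number of $k_i$ equal to $j$, let $r_j$ be the number exceeding $j$, and let $\max k$ be the largest $k_i$. By Bayes' theorem the posterior is

$$
\begin{aligned}
\pi(k,d\omega)&\propto\Pi(d\omega)\prod_{i=1}^np_{k_i}f(Y_i\mid Z_{k_i},\lambda)\\
&=\Pi(d\omega)\prod_{j\le\max k}\Big\{V_j^{m_j}(1-V_j)^{r_j}\prod_{i:k_i=j}f(Y_i\mid Z_j,\lambda)\Big\}.
\end{aligned}\tag{3}
$$

**Proposition 1.** *Given $Y$ and $K=k$, all the $V_j$ and $Z_j$ are independent, $V_j\sim\mathrm{Be}(1+m_j,\alpha+r_j)$, and the distribution of $Z_j$ is proportional to*

$$H_\Theta(dz)\prod_{i:k_i=j}f(Y_i\mid z,\lambda).$$

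*In particular, $Z_j\sim H_\Theta$ if $m_j=0$, and the pairs with $j>\max k$ follow their prior. Given $(Y,V,Z)$, the $K_i$ are independent, with*

$$\mathrm{pr}(K_i=j\mid Y,V,Z)=p_jf(Y_i\mid Z_j,\lambda)/c_i.$$

*If $(\alpha,\Theta,\lambda)$ has a prior, these statements hold conditionally on it. Moreover, $Z$ is then independent of $(V,\alpha)$ given $(Y,K,\Theta,\lambda)$; $V$ is independent of $(Y,Z,\Theta,\lambda)$ given $(K,\alpha)$; and $K$ is independent of $(\alpha,\Theta)$ given $(Y,V,Z,\lambda)$.*

*Proof.* The measure $\Pi$ is a product. The second line of (3) multiplies finitely many of its factors, each by a function of its own coordinate. Since the $\mathrm{Be}(1,\alpha)$ density is proportional to $(1-v)^{\alpha-1}$, this gives the distributions of $V$ and $Z$.

The first line of (3) is a product over $i$, which gives the distribution of $K$. Summing that line over $k$ shows that the posterior of $\omega$ has $\Pi$-density proportional to $\prod_ic_i$, so $0<c_i<\infty$ almost surely under $\pi$.

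Finally, the distribution of each of $Z$, $V$ and $K$ given all the other variables involves only the conditioning variables listed for it. $\square$

### 3.2. Updating the allocation variables

Fix $i$ and $\omega$, and write $f_j=f(Y_i\mid Z_j,\lambda)$. Let $k$ be the current allocation. When a label $j$ is proposed for $K_i$, let $k'$ denote $k$ with $k_i$ replaced by $j$. We consider three updating rules.

*Rule* (a). Propose $j=J(U)$ and accept it with probability $\min(1,f_j/f_{k_i})$. On rejection, keep $k_i$.

*Rule* (b). Put $N=\max k$. Choose $M(k)>0$, computed from the first $N$ pairs and depending on $k_i$ only through $N$; an example is $\max_{j\le N}f_j$. Put

$$\tilde c(k)=\sum_{j\le N}p_jf_j+M(k)R_N.$$

Propose $j$ with probability $p_jf_j/\tilde c(k)$ if $j\le N$, and $p_jM(k)/\tilde c(k)$ if $j>N$. Accept it with probability $\min(1,\rho)$, and otherwise keep $k_i$, where

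$$
\rho=\begin{cases}
1,&\max k'=\max k,\\
\tilde c(k)M(k')/\{\tilde c(k')f_{k_i}\},&\max k'<\max k,\\
\tilde c(k)f_j/\{\tilde c(k')M(k)\},&\max k'>\max k.
\end{cases}
$$

*Rule* (c). Suppose that $f(Y_i\mid z,\lambda)\le M$ for all $z$, with $M$ known. Propose $j=J(U)$ and accept it with probability $f_j/M$. Repeat until a label is accepted.

Rule (b) is the update in Algorithm 2 of Papaspiliopoulos & Roberts (2008), and Rule (c) performs the task of their §3.5. Rule (a) is the simplest of the three.

**ALGORITHM 1.** *One sweep of the conditional sampler.*

*Step* 1. Given $K=k$, draw the pairs with $j\le\max k$ according to Proposition 1, and discard all other pairs.

*Step* 2. Update $K_1,\ldots,K_n$ by one of the rules, in a fixed or independently randomised order. Draw any further pair from the prior when it is first needed, and keep it until the sweep ends.

**Theorem 1.** *Start Algorithm 1 from any allocation of positive posterior probability. Under each of Rules (a), (b) and (c), a sweep almost surely takes finitely many steps and leaves $\pi$ invariant, and the distribution of $(K,V,Z)$ converges to $\pi$ in total variation. Under Rule (c), Step 2 draws $K$ exactly from its full conditional distribution.*

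*Proof.* By Proposition 1 and §2, Step 1 amounts to drawing the whole of $\omega$ from its full conditional. We analyse Step 2 with $\omega$ fixed. Almost surely $f_{k_i}>0$. No rule accepts a label with $f_j=0$, and such labels have conditional probability zero, so we ignore them.

Consider the following *trial*. Draw $j$ from a distribution $q$, and return it with probability $\min\{1,w(j)/B_j\}$. Here $B_j>0$ is a threshold, and the weight $w$ satisfies $q(j)w(j)=p_jf_j$. Then

$$\mathrm{pr}(\text{the trial returns }j)=\frac{p_jf_j}{\max\{w(j),B_j\}}.\tag{4}$$

Rule (c) repeats the trial with $q(j)=p_j$, $w(j)=f_j$ and $B_j=M$. The right side of (4) is $p_jf_j/M$. Thus each trial succeeds with probability $c_i/M>0$, and the first label returned is $j$ with probability $p_jf_j/c_i$, as required.

Rules (a) and (b) make one trial, with a weight $w_k$ that may depend on $k$, and with threshold $B_j=w_{k'}(k_i)$. By (4), for $j\ne k_i$,

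$$p_{k_i}f_{k_i}\,\mathrm{pr}(k\to k')=\frac{p_{k_i}f_{k_i}\,p_jf_j}{\max\{w_k(j),w_{k'}(k_i)\}}.\tag{5}$$

The right side is unchanged when $k$ and $k'$ are interchanged. This is detailed balance for the full conditional of $K_i$.

To see that the rules have this form, read off their weights. In (a), $w_k(j)=f_j$. In (b), $w_k(j)=\tilde c(k)$ for $j\le\max k$, and $w_k(j)=\tilde c(k)f_j/M(k)$ for $j>\max k$. Now $j>\max k$ exactly when the maximum rises, $k_i>\max k'$ exactly when it falls, and $\tilde c(k)=\tilde c(k')$ when it is unchanged. Hence $w_k(j)/w_{k'}(k_i)=\rho$.

Both steps therefore preserve $\pi$. Every trial reads finitely many pairs, by §2. In particular, the proposal in (b) is a choice among $1,\ldots,N$ and the event $\{j>N\}$, followed in the last case by $j=J(R_NU)$, as in (2).

For convergence, note that the allocations at the ends of the sweeps form a Markov chain on the countable set $S$ of allocations of positive posterior probability. By (3), membership of $S$ is unaffected by relabelling the clusters.

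Suppose that $k,\ell\in S$ have no label in common. Given $K=k$, the $Z_j$ with labels used by $\ell$ are independent draws from $H_\Theta$. With positive probability, therefore, $f(Y_i\mid Z_{\ell_i},\lambda)>0$ for all $i$. On that event (4) gives a positive probability of moving from $k$ to $\ell$ in one sweep. For any two members of $S$, a relabelled copy of the first shares no label with either. Hence all two-step transition probabilities are positive.

An irreducible aperiodic chain on a countable set converges in total variation to its stationary distribution, if it has one (Norris, 1997, Theorem 1.8.3, with Scheffé's lemma). So $K$ converges to its posterior. One more sweep maps that posterior to $\pi$, and cannot increase total variation distance. $\square$

In a non-conjugate model, the draw of an occupied $Z_j$ in Step 1 may be replaced by any update preserving its full conditional. The proofs of invariance and finiteness are unchanged; convergence then depends on the update chosen.

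### 3.3. Exact sampling with an unbounded likelihood

Suppose that $f(Y_i\mid z,\lambda)$ is essentially unbounded under $H_\Theta$. Then no procedure that only reads finitely many pairs in order, with independent uniform variables, can draw $K_i$ exactly. Indeed, for $L\ge\max(j,\max k)$ let $\delta$ be the probability, given $\omega$, that it returns $j$ after reading at most $L$ pairs. This is a function of the first $L$ pairs, and exactness forces $\delta\le p_jf_j/(p_{L+1}f_{L+1})$ almost surely. Given those pairs the denominator is essentially unbounded, so $\delta=0$ for all $j$ and $L$.

The remedy is to generate first the few components whose likelihood could be troublesome.

**Theorem 2.** *Let $b\ge0$ satisfy $f(Y_i\mid z,\lambda)\le e^{b(z)}$ for all $i$ and $z$. Suppose that $\beta=\int b\,dH_\Theta$ is known, positive and finite, and that we can simulate from $b(z)H_\Theta(dz)/\beta$. Then Step 2 of Algorithm 1 can be replaced by an exact draw of $K$ from its full conditional, in almost surely finitely many steps. The conclusions of Theorem 1 hold for the resulting Gibbs sampler.*

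*Proof.* Use the trial with proposal $J(U^2)$, so that

$$q(j)=R_{j-1}^{1/2}-R_j^{1/2},\qquad w(j)=f_j\big(R_{j-1}^{1/2}+R_j^{1/2}\big)\le2f_jR_{j-1}^{1/2}.\tag{6}$$

By (4), repeated trials give an exact draw as soon as we know a constant $B\ge\sup_jw(j)$.

Let $N=\max k$ at the start of the sweep, and put $T_j=\log(R_N/R_j)$ for $j\ge N$. The increments $-\log(1-V_j)$, $j>N$, are independent exponential variables of rate $\alpha$. So the points $(T_j,Z_{j+1})$, $j>N$, form a Poisson process on $t>0$ with intensity $\alpha\,dt\,H_\Theta(dz)$. It is independent of $V_1,\ldots,V_N$ and $Z_1,\ldots,Z_{N+1}$. Its restrictions to

$$A=\{(t,z):0<t<2b(z)\}$$

and to the complement of $A$ are independent Poisson processes (Kingman, 1993), and $A$ has mass $2\alpha\beta$.

Generate $Z_{N+1}$ and all the points in $A$ first. The number of these points is Poisson with mean $2\alpha\beta$, and each is obtained by drawing $z$ from $bH_\Theta/\beta$ and then $t$ uniformly on $(0,2b(z))$. Generate the other points as needed, in increasing order of $t$, by running an independent copy of the whole process and deleting its points in $A$. Merging the two lists gives the $(T_j,Z_{j+1})$, and hence the pairs $(V_j,Z_j)$, with their correct joint distribution. Any finite number of pairs is obtained in finitely many steps.

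If $(T_j,Z_{j+1})\notin A$, then $f_{j+1}\le e^{T_j/2}\le R_j^{-1/2}$, and (6) gives $w(j+1)\le2$. For every other label $j$ we already know $Z_j$, and $w(j)\le2f_j$. We may therefore take

$$B=2\max\Big\{1,\ \max_{z\in F}f(Y_i\mid z,\lambda)\Big\},$$

where the finite set $F$ consists of $Z_1,\ldots,Z_{N+1}$ and the $z$-coordinates of the points in $A$. The rest follows as for Rule (c). $\square$

For example, let $f$ be the normal density with $z=(\mu,\sigma^2)$. Under $H_\Theta$ let $\mu$ be normal and, independently, let $\sigma^{-2}$ be gamma with shape $\gamma$ and rate $\eta$. This is the model in the simulation study of Papaspiliopoulos & Roberts (2008), and its likelihood is unbounded. Since $f\le\sigma^{-1}\le\exp(\sigma^{-2}/2)$, we may take $b(z)=\sigma^{-2}/2$. Then $\beta=\gamma/(2\eta)$, and $bH_\Theta/\beta$ is $H_\Theta$ with $\gamma$ replaced by $\gamma+1$.

### 3.4. Functionals and hyperparameters

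With $N=\max k$, Proposition 1 gives the posterior representation

$$P=\sum_{j\le N}p_j\delta_{Z_j}+R_NP',$$

where $P'$ follows the Dirichlet process prior and is independent of $K$ and the first $N$ pairs. A posterior draw of a linear functional $\int g\,dP$ is thus a finite sum plus $R_N$ times a prior draw of that functional. The largest weight is found by generating pairs until $R_j$ falls below the largest weight seen so far.

If $(\alpha,\Theta,\lambda)$ has a prior, the pairs beyond $N$ integrate out of the joint distribution. The hyperparameters can therefore be updated given $Y$, $K$ and the first $N$ pairs, immediately before Step 1 discards the others.

## 4. Comparison with earlier arguments

Proposition 1 goes back to Ishwaran & James (2001, 2003). Its proof above is the usual factorisation, included for completeness, and we claim no improvement there. The simplification concerns the allocation step.

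The slice method adds $n$ auxiliary variables. One must check that the enlarged model has the right marginal, derive its conditional distributions, and show that a computable finite set contains every label in every slice. Under Rule (a) the model is not enlarged and no such set is needed. Once a label can be drawn from $(p_j)$, the whole verification is the symmetry of

$$p_af_a\times p_j\min(1,f_j/f_a)=p_ap_j\min(f_a,f_j).$$

The slice argument also does not establish Rule (b), or provide a draw from the full conditional of $K_i$ given $(V,Z)$.

Papaspiliopoulos & Roberts (2008) state the three-case acceptance probability of Rule (b) without displaying its derivation. Here detailed balance is the single identity (5), shared with Rule (a), and the three cases arise only when the weights are written out. For direct sampling they enclose $c_i$ between two convergent sequences, and refine the enclosure until it decides an inversion. Rule (c) draws from the same distribution without approximating $c_i$. For unbounded likelihoods they announce an intricate coupling but do not give it. We know of no published version of that coupling, nor of Theorem 2.

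The ingredients of our argument are not new. Rejection sampling is due to von Neumann (1951), and the acceptance rule to Hastings (1970). Its expression through importance weights, and the parallel with rejection sampling, are in Tierney (1994) and Liu (1996). Rule (a) is the conditional counterpart of Algorithm 5 of Neal (2000), and prior proposals on lazily generated infinite objects are familiar in probabilistic programming (Dash et al., 2023). When the likelihood is an indicator, Rule (c) is essentially the device of Doss (1994) for censored data. The Poisson structure of $-\log R_j$ was used by Muliere & Tardella (1998). Locating in advance the finitely many violations of an envelope is an idea from the exact simulation of perpetuities (Blanchet & Sigman, 2011).

## 5. Discussion

The proof of invariance and finiteness in Theorem 1 uses two features of the prior: the weights can be generated in order and sum to one, and the pairs beyond $\max k$ can be simulated given the rest. It therefore applies to other stick-breaking priors with these features. Theorem 2 uses the Poisson structure of the Dirichlet process.

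Our results concern exactness, and we make no claim about efficiency. Rule (a) ignores the data when proposing, and Rule (c) needs on average $M/c_i$ trials given $(V,Z)$. Neither addresses slow mixing over the order of the labels, for which see Papaspiliopoulos & Roberts (2008, §3.4) and Hastie et al. (2015). Any label-switching move that preserves $\pi$ can be inserted between sweeps without affecting invariance.
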